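\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\title[Contractive determinantal multiples]{Contractive determinantal multiples of stable polynomials with boundary zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{15A15, 32A10, 47A13, 14P10}
\keywords{Contractive determinantal representation; stable polynomial; polydisk; Agler decomposition; Hermitian sum of squares; semiordering; order reduction.}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
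\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\begin{abstract}
We prove that an irreducible polynomial with no zeros in the open unit polydisk, whose boundary zeros are nonsingular, divides a polynomial $\det(I-KZ_n)$, where $K$ is a contractive matrix and $Z_n=\bigoplus_{j=1}^dz_jI_{n_j}$. The boundary zeros may fill whole faces of the polydisk. It follows that every polynomial $f$ bounded by $1$ on the polydisk is an eigenvalue of a finite-dimensional contractive realization, and that $1-|f|^2$ has an exact Agler decomposition after multiplication by a sum of Hermitian squares. The determinantal result fails on every other matrix polyball. The proof combines orderings of Hermitian rational functions with order reduction by blow-ups.
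\end{abstract}

\maketitle

\section{Introduction}\label{sec:Intro}

A polynomial $p\in\C[z_1,\ldots,z_d]$ is said to be stable if it does not vanish in the open unit polydisk $\D^d$, and strongly stable if it does not vanish in $\overline{\D}^d$. Such polynomials occur as denominators of transfer functions and of rational inner functions, and one would like to recognize them from finite algebraic data. The basic certificate is an identity
\begin{equation}\label{eq:pq}
pq=\det(I-KZ_n),\qquad Z_n=\diag[z_1I_{n_1},\ldots,z_dI_{n_d}],
\end{equation}
where $q$ is a polynomial, $n\in\mathbb{Z}_+^d$, and $\|K\|\le1$. For $d=1$ and $d=2$, every stable polynomial has such a certificate with a constant $q$; see \cite{Kummert,GKVVW}.

For $d>2$, Grinshpan, Kaliuzhnyi-Verbovetskyi, Vinnikov, and Woerdeman obtained \eqref{eq:pq} for every strongly stable polynomial \cite{GKVVW1}. They then removed the factor $q$, on the polydisk and on all matrix polyballs \cite{GKVVW2}. Both proofs begin by passing to a slightly larger domain that is still free of zeros, so they give no information once $p$ has a zero on the boundary.

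The question whether \eqref{eq:pq} survives in the presence of boundary zeros is the polydisk form of a conjecture of Vinnikov and Woerdeman \cite{VW} on polynomials that are stable on a tube over a convex cone. The polydisk corresponds to the positive orthant, and for this cone the conjecture is proved in \cite{VW} under a strict stability assumption. For arbitrary cones it contains the generalized Lax conjecture. The latter has been disproved \cite{OAI}, although it holds for strictly hyperbolic polynomials \cite{KN}. Neither result decides the case of the orthant.

We prove here that \eqref{eq:pq} holds, in any number of variables, for every irreducible stable polynomial whose gradient does not vanish at its boundary zeros (Theorem \ref{thm:main}). Nothing is assumed about the position of these zeros or about the order of contact with the boundary. For example, let $h(z_3,\ldots,z_d)$ be any polynomial bounded by $1$ on the polydisk, and let
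$$f=\Big(\frac{1+z_1}{2}\Big)^2z_2+\Big(\frac{1-z_1}{2}\Big)^2h.$$
Then $1-f$ is stable and has nonsingular boundary zeros. It vanishes on the entire face $z_1=z_2=1$, together with its derivatives in $z_3,\ldots,z_d$.

The theorem has a consequence for bounded functions in which no nondegeneracy hypothesis appears. By Agler's theorem \cite{Ag}, a function $f$ satisfies von Neumann's inequality $\|f(T)\|\le1$ for all $d$-tuples of commuting strict contractions exactly when $1-|f|^2$ is a combination of the functions $1-|z_j|^2$ with positive semidefinite kernels as coefficients. For $d>2$, there are polynomials bounded by $1$ for which this fails \cite{Var}. We show that a denominator always repairs the failure, as in Artin's solution of Hilbert's 17th problem. A rational function $f$ without poles in $\overline{\D}^d$ is bounded there by $1$ if and only if
\begin{equation}\label{eq:Agler}
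\sigma\,(1-|f|^2)=\sigma_0+\sum_{j=1}^d(1-|z_j|^2)\,\sigma_j,
\end{equation}
where $\sigma\neq0$ and $\sigma_0,\ldots,\sigma_d$ are finite sums of squared moduli of polynomials (Corollary \ref{cor:Agler}). The point is that $|f|$ may attain the value $1$. The Hermitian Positivstellens\"atze of Quillen \cite{Q}, Catlin and D'Angelo \cite{CD}, and \cite{GKVVW1} require strict positivity. A nonnegative Hermitian polynomial need not be a quotient of squared norms; see Varolin \cite{Varolin}.

We have not been able to treat singular boundary zeros, so the conjecture for the orthant is not settled here in full. The proof also gives no bound on $n$.

The argument rests on two ideas. The first is that the absence of a certificate produces a total ordering of the Hermitian rational functions, in which every positive element singles out a valuation. This is a Hermitian version of Prestel's semiorderings \cite{Prestel} and of the pure-state method of \cite{BSS}. It is set out in Section \ref{sec:Order}.

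The second is to sort the variables by the size of $1-|z_j|^2$ in such an ordering, and to switch them on one group at a time. Each increment is controlled by a nonnegative function of the preceding variables. This function vanishes to order at least two at its real zeros, which allows us to extract its square root by blow-ups. Kurdyka and Paunescu \cite{KP} used blow-ups in a similar way for the roots of hyperbolic polynomials. This step occupies Section \ref{sec:Pick}.

Section \ref{sec:Detrep} contains the main theorem and its corollary. There we also show that the theorem does not extend to any matrix polyball other than a polydisk.

\section{Orderings of Hermitian rational functions}\label{sec:Order}

Let $\F=\C(z_1,\ldots,z_d)$. Denote by $\cA$ the ring of finite sums $\sum_kf_k\overline{g_k}$ with $f_k,g_k\in\F$. It is a subring of the field of rational functions in $z$ and $\bar z$, so it has no zero divisors. Let $\cH$ be the set of its real-valued elements, and let $\Sigma$ be the set of nonzero sums $\sum_k|f_k|^2$ with $f_k\in\F$. We will often use the identity
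\begin{equation}\label{eq:Leibniz}
\im(fg)=f\im g+\bar g\im f,\qquad f,g\in\F.
\end{equation}

An \emph{ordering} is given by a set $\cP\subset\cH\setminus\{0\}$ such that
$$\cP+\cP\subseteq\cP,\qquad\Sigma\cP\subseteq\cP,\qquad\cH=\cP\cup\{0\}\cup(-\cP).$$
We write $a\succ b$ if $a-b\in\cP$. This is not a pointwise inequality, and a product of two positive elements need not be positive.

\begin{lem}\label{lem:Zorn}
Let $a_1,\ldots,a_N\in\cH$. Suppose that there is no relation $\sum_k\sigma_ka_k=0$ with $\sigma_k\in\Sigma\cup\{0\}$ not all zero. Then there is an ordering in which $a_k\succ0$ for all $k$.
\end{lem}

\begin{proof}
By the hypothesis and Zorn's lemma, there is a maximal set $\cP\subset\cH\setminus\{0\}$ that contains all $a_k$ and is closed under addition and under multiplication by $\Sigma$. Suppose that $a\neq0$ and that neither $a$ nor $-a$ is in $\cP$. By maximality, $c+\sigma a=0=c'-\sigma'a$ for some $c,c'\in\cP$ and $\sigma,\sigma'\in\Sigma$. Then $0=\sigma'c+\sigma c'\in\cP$, a contradiction.
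\end{proof}

Fix an ordering, and let $e\succ0$. For $a\in\cH$, we write $a=O(e)$ if $\pm a\preceq Ce$ for some real $C$, and $a=o(e)$ if $\pm a\preceq\epsilon e$ for every real $\epsilon>0$. For $a\in\cA$, these symbols refer to the real and imaginary parts of $a$. For $e'\succ0$, we write $e\asymp e'$ if each is $O$ of the other. Since the ordering is total, either $e=o(e')$, or $e'=o(e)$, or $e\asymp e'$.

Expanding $|\epsilon^{1/2}g\mp\epsilon^{-1/2}f|^2e\succeq0$ gives
\begin{equation}\label{eq:AMGM}
\pm2\re(f\bar g)\,e\preceq\epsilon|g|^2e+\epsilon^{-1}|f|^2e,\qquad f,g\in\F,\quad\epsilon>0.
\end{equation}
The same holds with $\im$ in place of $\re$.

\begin{lem}\label{lem:val}
For $e\succ0$, the set $\cO(e)=\{f\in\F\colon|f|^2e=O(e)\}$ is a valuation ring of $\F$ containing $\C$. Let $\cR(e)$ be the ring spanned by the products $f\bar g$ with $f,g\in\cO(e)$. There is a homomorphism of $\C$-algebras $\pi_e\colon\cR(e)\to\C$, commuting with conjugation, such that
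\begin{equation}\label{eq:residue}
ca=\pi_e(c)\,a+o(e)\qquad\text{whenever }c\in\cR(e)\text{ and }a=O(e).
\end{equation}
An element $f\in\cO(e)$ is a unit if and only if $\pi_e(f)\neq0$. Neither $\cO(e)$ nor $\pi_e$ changes when $e$ is replaced by $\sigma e$ with $\sigma\in\Sigma$, or by $e'\asymp e$.
\end{lem}

\begin{proof}
Multiplication by an element of $\Sigma$ preserves the order. Together with \eqref{eq:AMGM}, this shows that $\cO(e)$ is a ring and that it has the stated invariance. If $f\notin\cO(e)$, then $e=o(|f|^2e)$, and hence $|1/f|^2e=o(e)$. Thus $\cO(e)$ is a valuation ring, and its nonunits are the $f$ with $|f|^2e=o(e)$.

For each $a=O(e)$ there is a unique $\ell(a)\in\C$ with $a=\ell(a)e+o(e)$. If $f\in\cO(e)$, multiplication by $|f|^2$ preserves both $O(e)$ and $o(e)$. By polarization, so does multiplication by any $c\in\cR(e)$. Set $\pi_e(c)=\ell(ce)$. Then $ca=\ell(a)ce+o(e)=\pi_e(c)a+o(e)$, which is \eqref{eq:residue}. Taking $a=c'e$ shows that $\pi_e$ is multiplicative, and it clearly commutes with conjugation. In particular, $\pi_e(|f|^2)=|\pi_e(f)|^2$, so the kernel of $\pi_e$ in $\cO(e)$ is the set of nonunits. This determines $\pi_e$ in terms of $\cO(e)$.
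\end{proof}

\section{Rational functions with nonnegative imaginary part}\label{sec:Pick}

Let $\Pi$ be the open upper half-plane, and let $\overline{\Pi}$ be its closure in $\C$. In this section we work with generators $x_1,\ldots,x_d$ of $\F$, which will later be Cayley transforms of $z_1,\ldots,z_d$. We put $y_j=\im x_j\in\cH$. If $R$ is a polynomial in $x$, then $R^\sharp$ denotes the polynomial with the conjugate coefficients.

\begin{thm}\label{thm:Pick}
Let $\varphi=P/Q$, where $P,Q\in\C[x_1,\ldots,x_d]$ and $Q$ has no zeros in $\overline{\Pi}^d$. Assume that $\im\varphi\ge0$ on $\overline{\Pi}^d$ and that $\varphi$ is not a real constant. Consider an ordering such that, for all $j$,
$$1\succ0,\qquad y_j\succ0,\qquad x_j\in\cO(1)\cap\cO(y_1)\cap\cdots\cap\cO(y_d).$$
Then $\im\varphi\succ0$.
\end{thm}

The proof is divided into five lemmas, for which we fix the following notation.

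Since $y_j\in\cR(1)$, we have $y_j=O(1)$. We can therefore split $\{1,\ldots,d\}$ into sets $J_1,\ldots,J_m$ and choose positive elements $e_1,\ldots,e_m$ so that
$$e_r=o(e_{r+1}),\qquad e_m=1,\qquad y_j\asymp e_r\quad(j\in J_r).$$
For $r<m$, we take $e_r$ to be one of the $y_j$ with $j\in J_r$. The set $J_m$ may be empty. We abbreviate $\cO(e_r)$, $\cR(e_r)$, $\pi_{e_r}$ to $\cO_r$, $\cR_r$, $\pi_r$, and put $u_r=(x_j)_{j\in J_r}$. When $r$ is fixed, we write
$$x=(b,u,w),\qquad b=(u_1,\ldots,u_{r-1}),\quad u=u_r,\quad w=(u_{r+1},\ldots,u_m).$$
For $j\in J_r$, define $\eta_j>0$ by $y_j=\eta_je_r+o(e_r)$, and let $\eta=(\eta_j)_{j\in J_r}$. Finally, let
$$\beta_r=\pi_r(b),\qquad\omega_r=\pi_r(u),\qquad\theta_r=\pi_r(e_r).$$
The number $\theta_r$ is real, and $\theta_m=1$. For $r<m$, it may have either sign or be zero.

\begin{lem}\label{lem:center}
The point $\beta_r$ is real, and $\im\omega_r=\theta_r\eta$. Let $h(b,u)$ be a rational function regular at $(\beta_r,\omega_r)$, with real coefficients if $r<m$. Then $h\in\cO_r$ and $\im h=L_r(h)e_r+o(e_r)$, where
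$$L_r(h)=\begin{cases}\theta_r^{-1}\im h(\beta_r,\omega_r)&\text{if }\theta_r\neq0,\\ \partial_\eta h(\beta_r,\omega_r)&\text{if }\theta_r=0.\end{cases}$$
Here $\partial_\eta=\sum_{j\in J_r}\eta_j\,\partial/\partial x_j$.
\end{lem}

\begin{proof}
Within this proof, $j$ runs over $J_1\cup\cdots\cup J_r$, and $\eta_j=0$ for $j\notin J_r$. Both $y_j$ and $e_r$ belong to $\cR_r$ and are $O(e_r)$. Applying \eqref{eq:residue} to the product $y_je_r$ in the two possible ways, we get $\pi_r(y_j)=\theta_r\eta_j$. This is the first assertion.

A denominator of $h$ has nonzero image under $\pi_r$, so $h\in\cO_r$. For $r=m$, the formula for $\im h$ is \eqref{eq:residue} with $c=\im h$ and $a=1$.

For $r<m$, write $h=h_1/h_2$ with real polynomials and $h_2(\beta_r,\omega_r)\neq0$. The polynomial $h_1(x)h_2(\bar x)-h_1(\bar x)h_2(x)$ lies in the ideal generated by the $x_j-\bar x_j$. Hence $\im h=\sum_jc_jy_j$ with $c_j\in\cR_r$, and $c_j$ reduces to $\partial h/\partial x_j$ at real points. By \eqref{eq:residue},
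$$\im h=\Big(\sum_j\pi_r(c_j)\eta_j\Big)e_r+o(e_r).$$
If $\theta_r=0$, the sum is $\partial_\eta h(\beta_r,\omega_r)$. In every case, $\theta_r$ times the sum equals $\pi_r(\im h)=\im h(\beta_r,\omega_r)$.
\end{proof}

Each of the points
\begin{equation}\label{eq:points}
(\beta_r,\omega_r,0),\qquad(\beta_r,0,0),\qquad r=1,\ldots,m,
\end{equation}
lies in $\overline{\Pi}^d$ or in $-\overline{\Pi}^d$. So at each of them, $Q$ or $Q^\sharp$ is nonzero. We can thus choose $a\in\C$ such that the real polynomial $Q_a=aQ+\bar aQ^\sharp$ vanishes at none of the points \eqref{eq:points}. Put $P_a=aP+\bar aP^\sharp$ and
$$\varphi_r=\frac{P_a}{Q_a}(u_1,\ldots,u_r,0,\ldots,0)\quad(0\le r<m),\qquad\varphi_m=\varphi,\qquad\Delta_r=\varphi_r-\varphi_{r-1}.$$
As $\varphi_0$ is a real constant,
\begin{equation}\label{eq:telescope}
\im\varphi=\sum_{r=1}^m\im\Delta_r.
\end{equation}

For a fixed $r$, expand $P$ and $Q$ in monomials in $(u,w)$, and write the coefficients as $P'_\alpha+iP''_\alpha$ and $Q'_\alpha+iQ''_\alpha$ with $P'_\alpha,P''_\alpha,Q'_\alpha,Q''_\alpha\in\R[b]$. Let $M_r(P,Q)$ be the two-column matrix whose rows are all the pairs $(P'_\alpha,Q'_\alpha)$ and $(P''_\alpha,Q''_\alpha)$. Let $\cI_r\subseteq\R[b]$ be the ideal generated by its $2\times2$ minors. These minors vanish at a real point $b$ exactly when $\varphi(b,\cdot,\cdot)$ is a real constant. In particular, $\cI_1=\R$.

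\begin{lem}\label{lem:ideal}
\begin{itemize}
\item[(a)] $\cI_{r+1}\subseteq\cI_r\,\R[b,u]$.
\item[(b)] There is $N\in\cI_r$, nonnegative at real points, such that every $\gamma\in\cI_r$ satisfies an estimate $|\gamma|\le CN$ on each compact set of real points.
\item[(c)] $\Delta_r=\sum_k\gamma_kh_k$, where $\gamma_k\in\cI_r$ and the $h_k$ are as in Lemma \ref{lem:center}.
\end{itemize}
\end{lem}

\begin{proof}
(a) The rows of $M_{r+1}(P,Q)$ are $\R[u]$-linear combinations of the rows of $M_r(P,Q)$.

(b) Let $\mathbf{i}$ be the value of $(u,w)$ with all coordinates equal to $i$. For real $b$, put
$$N(b)=\im\big(P(b,\mathbf{i})\overline{Q(b,\mathbf{i})}\big)=|Q(b,\mathbf{i})|^2\im\varphi(b,\mathbf{i})\ge0.$$
This is the determinant of two real linear combinations of the rows, so $N\in\cI_r$. Let $c(b)=\re\varphi(b,\mathbf{i})$. By the Schwarz lemma, $|\varphi(b,u,w)-c(b)|\le C\im\varphi(b,\mathbf{i})$ for $(u,w)$ in a fixed neighborhood of $\mathbf{i}$. Hence the coefficients of $P-c(b)Q$, as a polynomial in $(u,w)$, are bounded by a multiple of $N(b)$ when $b$ stays in a compact set. Subtracting $c(b)$ times the second column from the first does not change the minors, and (b) follows.

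(c) The pair $(P_a,Q_a)$ is an $\R[u,w]$-linear combination of the rows, and $(P,Q)$ is a $\C[u,w]$-linear combination of them. The numerator of $\Delta_r$ is a determinant of two such combinations, with some variables set to zero. Its denominator is $Q_a(b,u,0)Q_a(b,0,0)$ for $r<m$, and $Q(b,u)Q_a(b,0)$ for $r=m$. It does not vanish at $(\beta_r,\omega_r)$.
\end{proof}

We will use Hironaka's order reduction theorem in the following form; see \cite[Theorem 3.69]{Kollar} or \cite{Wl}. Let $U^{(0)}$ be a smooth irreducible variety over a field of characteristic zero, and let $\cJ^{(0)}$ be a nonzero ideal sheaf on it. Then there is a finite sequence of blow-ups $U^{(k+1)}\to U^{(k)}$ with smooth centers, along which $\cJ^{(k)}$ has order at least $2$, such that the last $\cJ^{(k)}$ has order at most $1$ everywhere. Here $\cJ^{(k+1)}$ is the pullback of $\cJ^{(k)}$ divided by the square of the ideal of the exceptional divisor.

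Let $\cO_*=\cO_1\cap\cdots\cap\cO_m$, and let $\cR_*$ be spanned by the products $f\bar g$ with $f,g\in\cO_*$. The ring $\cO_*$ contains all $x_j$.

\begin{lem}\label{lem:tower}
There are smooth affine $\R$-algebras $\R=S_1\subseteq\cdots\subseteq S_m$, with $\R[b]\subseteq S_r\subseteq\R(b)\cap\cO_*$, and elements $T_r\in S_r$, with $T_1=1$, that have the following properties.
\begin{itemize}
\item[(a)] $\cI_r\subseteq T_r^2S_r$ and $T_{r+1}\in T_rS_{r+1}$.
\item[(b)] If $T_r\neq0$, the functions $\gamma/T_r^2$, $\gamma\in\cI_r$, have no common real zero on $\Spec S_r$.
\item[(c)] The $\cR_*$-module
$$\cN_r=\sum_{s<r}\sum_{j\in J_s}\cR_*\,\overline{T_s}\,y_j$$
contains $\im T_r$, and it contains $\overline{T_r}\im g$ for every $g\in S_r$.
\end{itemize}
\end{lem}

\begin{proof}
The assertions are trivial for $r=1$. Suppose that $S_r$ and $T_r$ have been constructed. If $\cI_{r+1}=0$, take $S_{r+1}=S_r[u_r]$ and $T_{r+1}=0$. Otherwise $T_r\neq0$. Start with $S=S_r[u_r]$ and $T=T_r$. By Lemma \ref{lem:ideal}(a), $T^{-2}\cI_{r+1}S$ is an ideal of $S$, and we apply order reduction to it.

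We follow the blow-ups in a single affine chart. Suppose that the next center is defined in the current chart $\Spec S$ by $g_1,\ldots,g_l\in S$. In each valuation ring $\cO_s$, the ideal $(g_1,\ldots,g_l)$ is generated by one of the $g_k$. It is therefore generated by a generic real linear combination $t$ of them, and the same $t$ serves for all $s$. Replace
$$S\ \text{ by }\ S[g_1/t,\ldots,g_l/t],\qquad T\ \text{ by }\ Tt.$$
The new ring is a chart of the blow-up and is contained in $\cO_*$. The transformed ideal is again $T^{-2}\cI_{r+1}S$. Let $S_{r+1}$ and $T_{r+1}$ be the final $S$ and $T$. Then (a) holds.

Suppose that (b) fails at a real point $\xi$ of $\Spec S_{r+1}$. The real points near $\xi$ form a manifold, and $T\neq0$ on a dense subset of it. By Lemma \ref{lem:ideal}(b), near $\xi$ we have $N/T^2\ge0$ and $|\gamma/T^2|\le CN/T^2$ for $\gamma\in\cI_{r+1}$. The nonnegative function $N/T^2$ vanishes at $\xi$, so it vanishes to order at least $2$. Hence so do all $\gamma/T^2$, which contradicts order reduction.

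For (c), we show that the conditions
\begin{equation}\label{eq:lattice}
\im T\in\cN_{r+1},\qquad\overline{T}\im g\in\cN_{r+1}\quad(g\in S)
\end{equation}
hold at every step. By \eqref{eq:Leibniz}, the second condition needs to be checked only on generators of the $\R$-algebra $S$. At the start, \eqref{eq:lattice} follows from the induction hypothesis and the definition of $\cN_{r+1}$. It is preserved by each step, because $t$ and the $g_k$ belong to the old ring $S$ and
$$\im(Tt)=t\im T+\overline{T}\im t,\qquad\overline{Tt}\,\im\frac{g_k}{t}=\overline{T}\im g_k-\frac{g_k}{t}\,\overline{T}\im t.\qedhere$$
\end{proof}

Let $E$ be the largest of the elements $|T_r|^2e_r$, $r=1,\ldots,m$, in our ordering. Then $E\succeq e_1\succ0$. If $T_r=0$, then $\Delta_r=0$. For the remaining $r$, we write the sum in Lemma \ref{lem:ideal}(c) as
$$\Delta_r=T_r^2\sum_k\gamma_k'h_k,\qquad\gamma'_k=\gamma_k/T_r^2\in S_r.$$

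\begin{lem}\label{lem:error}
We have
\begin{equation}\label{eq:increment}
\im\Delta_r=\kappa_r|T_r|^2e_r+o(E),\qquad\kappa_r=\sum_k\overline{\pi_r(\gamma_k')}\,L_r(h_k).
\end{equation}
If $|T_r|^2e_r\asymp E$, then $\pi_r$ is real-valued on $S_r$.
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{eq:small}
T_rh\,\cN_r\ \text{ consists of elements that are }o(E)\qquad(h\in\cO_r).
\end{equation}
It suffices to consider $T_rhf\,\overline{T_sg}\,y_j$, where $f,g\in\cO_*$, $s<r$, and $j\in J_s$. By \eqref{eq:AMGM}, its real and imaginary parts are bounded by
$$\epsilon\,|T_s|^2|g|^2y_j+\epsilon^{-1}|T_r|^2|hf|^2y_j.$$
Since $g\in\cO_s$, the first term is at most $\epsilon CE$, with $C$ independent of $\epsilon$. Since $hf\in\cO_r$ and $y_j=o(e_r)$, we have $|hf|^2y_j=o(e_r)$. So the second term is $o(E)$ for each $\epsilon$. This proves \eqref{eq:small}.

For $T,g\in\F$, expansion gives $\im(T^2g)=|T|^2\im g+2\re(Tg)\im T$. Together with \eqref{eq:Leibniz}, this yields
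$$\im(T_r^2\gamma_k'h_k)=|T_r|^2\,\overline{\gamma_k'}\im h_k+T_rh_k\big(\overline{T_r}\im\gamma_k'\big)+2\re\big(T_r\gamma_k'h_k\im T_r\big).$$
The last two terms are $o(E)$ by Lemma \ref{lem:tower}(c) and \eqref{eq:small}. Applying Lemma \ref{lem:center} and \eqref{eq:residue} to the first term, we obtain \eqref{eq:increment}.

Finally, let $g\in S_r$. Since $e_r\in\cR_*$, we have $e_r\overline{T_r}\im g\in\cN_r$. Thus $(\im g)|T_r|^2e_r=o(E)$ by \eqref{eq:small}. If $|T_r|^2e_r\asymp E$, then \eqref{eq:residue} gives $\im\pi_r(g)=0$.
\end{proof}

\begin{lem}\label{lem:positive}
If $|T_r|^2e_r\asymp E$, then $\kappa_r>0$.
\end{lem}

\begin{proof}
We omit the subscript $r$ on $\beta_r$, $\omega_r$, $\theta_r$. By Lemma \ref{lem:error}, $\pi_r$ defines a real point $\xi$ of $\Spec S_r$ lying over $\beta$. The function $\varphi_{r-1}(b)$ is real and is regular at $\beta$. Put
$$G=\frac{P-\varphi_{r-1}Q}{T_r^2}.$$
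This is a polynomial in $(u,w)$. The real and imaginary parts of its coefficients are regular at $\xi$, because those of $Q_a(b,0,0)P-P_a(b,0,0)Q$ lie in $\cI_r$. For $s=r,r+1$, the minors of $M_s(G,Q)$ are those of $M_s(P,Q)$ divided by $T_r^2$. Let
$$G_0(u,w)=G(\xi,u,w),\qquad Q_0(u,w)=Q(\beta,u,w),\qquad\Psi=G_0/Q_0.$$
The function $\Psi$ is regular when all coordinates of $(u,w)$ are in $\overline{\Pi}$. It is the limit of $(\varphi-\varphi_{r-1})/T_r^2$ along real points tending to $\xi$, so $\im\Psi\ge0$ there. By Lemma \ref{lem:tower}(b), it is not a real constant. The minimum principle now gives
\begin{equation}\label{eq:strict}
\im\Psi(u,w)>0\quad\text{when all coordinates of }(u,w)\text{ are in }\Pi.
\end{equation}

By \eqref{eq:increment}, $\kappa_r=L_r(\psi)$, where $\psi(u)$ is the value of $\Delta_r/T_r^2$ at $\xi$. If $r=m$, then $\psi=\Psi$ and $\theta=1$. So $\kappa_m=\im\Psi(\omega)>0$ by \eqref{eq:strict} and Lemma \ref{lem:center}.

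Let $r<m$. Then
\begin{equation}\label{eq:psi}
\psi(u)=\frac{aG_0+\bar aG_0^\sharp}{aQ_0+\bar aQ_0^\sharp}(u,0).
\end{equation}
We claim that $\pi_r(T_{r+1}/T_r)=0$. Otherwise $|T_{r+1}|^2e_r\asymp E$, and hence $E=o(|T_{r+1}|^2e_{r+1})$, contrary to the choice of $E$. By Lemma \ref{lem:tower}(a), it follows that all minors of $M_{r+1}(G,Q)$ vanish at $(\xi,\omega)$. The complex span of its rows at this point contains the pairs $(G_0,Q_0)(\omega,w)$ and $(G_0^\sharp,Q_0^\sharp)(\omega,w)$ for all $w$. One of $Q_0(\omega,0)$ and $Q_0^\sharp(\omega,0)$ is nonzero. Therefore, for some $\nu\in\C$,
\begin{equation}\label{eq:nu}
G_0(\omega,\cdot)=\nu\,Q_0(\omega,\cdot),\qquad G_0^\sharp(\omega,\cdot)=\nu\,Q_0^\sharp(\omega,\cdot).
\end{equation}
In particular, $\psi(\omega)=\nu$.

If $\theta>0$, then $\Psi(\omega,\cdot)=\nu$, and $\im\nu>0$ by \eqref{eq:strict}. If $\theta<0$, the second identity in \eqref{eq:nu} gives $\Psi(\bar\omega,\cdot)=\bar\nu$, and $\im\nu<0$. In both cases $\kappa_r=\theta^{-1}\im\nu>0$.

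If $\theta=0$, then $\omega$ is real, and \eqref{eq:nu} shows that $\Psi(\omega,\cdot)$ is the real constant $\nu$. Fix $w$ with coordinates in $\Pi$. The function $\tau\mapsto\Psi(\omega+\tau\eta,w)-\nu$ is holomorphic near $0$, vanishes at $0$, and has positive imaginary part on $\Pi$. Its first nonzero Taylor term must then be linear, with a positive coefficient. Thus $\partial_\eta\Psi(\omega,w)>0$. A real-valued holomorphic function of $w$ is constant, so $\partial_\eta\Psi(\omega,0)>0$ as well. By \eqref{eq:psi},
$$\psi-\nu=\frac{aQ_0\,(\Psi-\nu)+\bar aQ_0^\sharp\,(\Psi^\sharp-\nu)}{aQ_0+\bar aQ_0^\sharp}(u,0),\qquad\Psi^\sharp=G_0^\sharp/Q_0^\sharp.$$
Both $\Psi-\nu$ and $\Psi^\sharp-\nu$ vanish at $(\omega,0)$ and have the same derivative $\partial_\eta$ there. Hence $\kappa_r=\partial_\eta\psi(\omega)=\partial_\eta\Psi(\omega,0)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Pick}]
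By \eqref{eq:telescope} and \eqref{eq:increment}, $\im\varphi$ differs by $o(E)$ from the sum of the terms $\kappa_r|T_r|^2e_r$ with $|T_r|^2e_r\asymp E$. There is at least one such term, and all their coefficients are positive by Lemma \ref{lem:positive}. Thus $\im\varphi\succ0$.
\end{proof}

\begin{cor}\label{cor:Herglotz}
Let $g$ be a rational function whose denominator has no zeros in $\overline{\D}^d$, and let $\re g\ge0$ on $\D^d$. Then there are vector polynomials $v\neq0$ and $v_0,\ldots,v_d$ such that
\begin{equation}\label{eq:Herglotz}
|v|^2\re g=|v_0|^2+\sum_{j=1}^d(1-|z_j|^2)\,|v_j|^2.
\end{equation}
\end{cor}

\begin{proof}
We may assume that $g$ is not an imaginary constant. Suppose that there is an ordering in which the elements
\begin{equation}\label{eq:gens}
1,\quad1-|z_1|^2,\quad\ldots,\quad1-|z_d|^2,\quad-\re g
\end{equation}
are positive. Let $e$ run over the first $d+1$ of them. For each $j$, choose a unimodular $\tau_j$ different from $\pi_e(z_j)$ for all $e$ such that $z_j\in\cO(e)$. Put
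$$x_j=i\,\frac{\tau_j+z_j}{\tau_j-z_j},\qquad\text{so that}\qquad y_j=\frac{1-|z_j|^2}{|\tau_j-z_j|^2}\succ0.$$
Then $x_j\in\cO(e)$ for every such $e$. This is also true when $z_j\notin\cO(e)$, since then $\pi_e(1/z_j)=0$. By Lemma \ref{lem:val}, $\cO(y_j)=\cO(1-|z_j|^2)$. Theorem \ref{thm:Pick} therefore applies to $\varphi=ig$ and gives $\re g\succ0$, a contradiction.

By Lemma \ref{lem:Zorn}, the elements \eqref{eq:gens} satisfy a nontrivial relation with coefficients in $\Sigma\cup\{0\}$. The coefficient of $-\re g$ is nonzero, because the other elements are pointwise positive on $\D^d$. Clearing the denominators of the coefficients, we obtain \eqref{eq:Herglotz}.
\end{proof}

\section{Contractive determinantal multiples of stable polynomials on the polydisk}\label{sec:Detrep}

We can now prove our main theorem.

\begin{thm}\label{thm:main}
Let $p\in\C[z_1,\ldots,z_d]$ be irreducible and have no zeros in $\D^d$. Suppose that $\nabla p\neq0$ at every zero of $p$ in $\overline{\D}^d$. Then there exist a polynomial $q$, a tuple $n\in\mathbb{Z}_+^d$, and a contractive matrix $K$ such that
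$$pq=\det(I-KZ_n).$$
\end{thm}

\begin{proof}
We may assume that $p(0)=1$. Let $k$ be the total degree of $p$, and put
$$\tilde p=kp-\sum_{j=1}^dz_j\frac{\partial p}{\partial z_j}.$$
For $z\in\overline{\D}^d$, write $p(\tau z)=\prod_{l=1}^k(1-a_l\tau)$. Stability gives $|a_l|\le1$. If $p(z)\neq0$, then
\begin{equation}\label{eq:polar}
\re\frac{\tilde p(z)}{p(z)}=\sum_{l=1}^k\re\frac{1}{1-a_l}\ge\frac k2.
\end{equation}
If $p(z)=\tilde p(z)=0$, then the vector $-z$ is tangent to the zero set of $p$ at its nonsingular point $z$. So this set contains a curve $s\mapsto(1-s)z+O(s^2)$. The curve enters $\D^d$ for small $s>0$, which is impossible. Hence $\tilde p$ has no zeros in $\overline{\D}^d$, and by \eqref{eq:polar} the function $g=p/\tilde p$ satisfies the hypotheses of Corollary \ref{cor:Herglotz}.

Take the identity \eqref{eq:Herglotz} for $g$. Let $n_j$ be the length of $v_j$, and put
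$$h=\col[v_1,\ldots,v_d],\qquad v_\pm=\frac{1\pm g}{2}\,v.$$
Then \eqref{eq:Herglotz} reads $|Z_nh|^2+|v_+|^2=|h|^2+|v_-|^2+|v_0|^2$. By polarization, there is a contractive square matrix $U$ such that
\begin{equation}\label{eq:lurking}
U\begin{bmatrix}Z_nh\\v_+\end{bmatrix}=\begin{bmatrix}h\\v_-\end{bmatrix},\qquad U=\begin{bmatrix}A&B\\C&D\end{bmatrix}.
\end{equation}
If $D\zeta=\zeta$, then the contraction $U$ fixes $\col[0,\zeta]$, and so does $U^*$. By \eqref{eq:lurking}, $v_+-v_-=gv$ is then orthogonal to $\zeta$, and hence so is $v$. Restricting $U$ to the orthogonal complement of all such vectors $\col[0,\zeta]$, we may assume that $I-D$ is invertible.

Let $K=A+B(I-D)^{-1}C$. For any vector $\xi$ and $\zeta=(I-D)^{-1}C\xi$, the matrix $U$ maps $\col[\xi,\zeta]$ to $\col[K\xi,\zeta]$. Thus $\|K\|\le1$.

By \eqref{eq:lurking}, the polynomial
$$\delta(\lambda,z)=\det\begin{bmatrix}I-AZ_n&-B\\-CZ_n&\lambda I-D\end{bmatrix}$$
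vanishes identically for $\lambda=(1-g)/(1+g)=(\tilde p-p)/(\tilde p+p)$. Since $\deg\tilde p<\deg p$, the polynomial $\tilde p$ is nonzero at a generic zero of $p$, and there $\lambda=1$. So $p$ divides
$$\delta(1,z)=\det(I-D)\det(I-KZ_n).\qedhere$$
\end{proof}

Taking direct sums, we get the same conclusion for any product of polynomials as in the theorem.

\begin{cor}\label{cor:Agler}
Let $f$ be a rational function whose denominator has no zeros in $\overline{\D}^d$, for instance a polynomial. The following are equivalent.
\begin{itemize}
\item[(i)] $|f|\le1$ on $\D^d$.
\item[(ii)] There are a contractive matrix $\left[\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right]$, a tuple $n\in\mathbb{Z}_+^d$, and a vector polynomial $v\neq0$ such that
$$\big(D+CZ_n(I-AZ_n)^{-1}B\big)v=fv\qquad\text{on }\D^d.$$
\item[(iii)] An identity \eqref{eq:Agler} holds with $\sigma\neq0$.
\item[(iv)] There is a vector polynomial $v\neq0$ such that $\|v(T)f(T)\xi\|\le\|v(T)\xi\|$ for every $d$-tuple $T$ of commuting contractions on a Hilbert space and every vector $\xi$.
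\end{itemize}
\end{cor}

\begin{proof}
Each of (ii), (iii), (iv) gives $|f|\le1$ at a generic point of $\D^d$, and hence implies (i).

Assume (i). The case $f=0$ is trivial. Otherwise write $f=f_1/f_2$ in lowest terms, and let $p(z,z_{d+1})=f_2(z)-z_{d+1}f_1(z)$. This polynomial is irreducible and has no zeros in $\D^{d+1}$. At a zero in $\overline{\D}^{d+1}$ we have $f_1\neq0$, that is, $\partial p/\partial z_{d+1}\neq0$. By Theorem \ref{thm:main}, there is a contraction $K=\left[\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right]$ such that $I-K\diag[Z_n,f^{-1}I]$ is singular over $\F$. We can write a nonzero vector in its kernel as $\col[h,fv]$ with polynomial $h$ and $v$. Then
\begin{equation}\label{eq:eigen}
K\begin{bmatrix}Z_nh\\v\end{bmatrix}=\begin{bmatrix}h\\fv\end{bmatrix}.
\end{equation}
Here $v\neq0$, since $I-AZ_n$ is invertible on $\D^d$. Eliminating $h$ from \eqref{eq:eigen} gives (ii). Comparing the norms of the two sides gives (iii), with $\sigma=|v|^2$ and $\sigma_0=|(I-K^*K)^{1/2}\col[Z_nh,v]|^2$. Substituting $T$ in \eqref{eq:eigen} and applying it to $\xi$, we obtain
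$$\|h(T)\xi\|^2+\|v(T)f(T)\xi\|^2\le\|h(T)\xi\|^2+\|v(T)\xi\|^2,$$
which is (iv).
\end{proof}

Finally, consider a matrix polyball
$$\big\{(Z^{(1)},\ldots,Z^{(k)})\colon Z^{(r)}\in\C^{\ell_r\times m_r},\ \|Z^{(r)}\|<1,\ r=1,\ldots,k\big\},$$
for which $Z_n=\bigoplus_{r=1}^k(Z^{(r)}\otimes I_{n_r})$. The theorem of \cite{GKVVW2} on strongly stable polynomials holds on all of these domains. With boundary zeros, the polydisk is exceptional. The reason is an observation of Knese, Pascoe, and Sola \cite{KPS} about the Euclidean ball.

\begin{prop}
On a matrix polyball that is not a polydisk, there is an irreducible stable polynomial with nonsingular zero set that divides no polynomial $\det(I-KZ_n)$ with $\|K\|\le1$.
\end{prop}

\begin{proof}
After transposing if necessary, we may assume that some $Z^{(r)}$ has two entries $z_1,z_2$ in the same row. The polynomial $p=1-2z_1z_2$ is irreducible and stable, and its zero set is nonsingular. Suppose that it divides $\det(I-KZ_n)$. Setting all other variables to zero, we find that it divides $\det(I-z_1C_1-z_2C_2)$, where $C_1,C_2$ are square blocks of $K$ with $C_1^*C_1+C_2^*C_2\le I$.

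At each zero $\zeta$ of $p$ with $|\zeta_1|^2+|\zeta_2|^2=1$, there is $v\neq0$ with $v=\zeta_1C_1v+\zeta_2C_2v$. The equality case of the Cauchy--Schwarz inequality gives $C_jv=\bar\zeta_jv$ for $j=1,2$. These zeros form a circle, whereas a pair of matrices has only finitely many joint eigenvalues.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag} J. Agler, On the representation of certain holomorphic functions defined on a polydisc, \emph{Oper. Theory Adv. Appl.} 48 (1990), 47--66.

\bibitem{BSS} S. Burgdorf, C. Scheiderer, and M. Schweighofer, Pure states, nonnegative polynomials and sums of squares, \emph{Comment. Math. Helv.} 87 (2012), 113--140.

\bibitem{CD} D. W. Catlin and J. P. D'Angelo, A stabilization theorem for Hermitian forms and applications to holomorphic mappings, \emph{Math. Res. Lett.} 3 (1996), 149--166.

\bibitem{GKVVW} A. Grinshpan, D. S. Kaliuzhnyi-Verbovetskyi, V. Vinnikov, and H. J. Woerdeman, Stable and real-zero polynomials in two variables, \emph{Multidimens. Syst. Signal Process.} 27 (2016), 1--26.

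\bibitem{GKVVW1} A. Grinshpan, D. S. Kaliuzhnyi-Verbovetskyi, V. Vinnikov, and H. J. Woerdeman, Matrix-valued Hermitian Positivstellensatz, lurking contractions, and contractive determinantal representations of stable polynomials, \emph{Oper. Theory Adv. Appl.} 255 (2016), 123--136.

\bibitem{GKVVW2} A. Grinshpan, D. S. Kaliuzhnyi-Verbovetskyi, V. Vinnikov, and H. J. Woerdeman, Contractive determinantal representations of stable polynomials on a matrix polyball, \emph{Math. Z.} 283 (2016), 25--37.

\bibitem{KPS} G. Knese, J. E. Pascoe, and A. Sola, Stable polynomials and bounded rational functions in the unit ball, arXiv:2602.21051.

\bibitem{Kollar} J. Koll\'ar, \emph{Lectures on Resolution of Singularities}, Annals of Mathematics Studies 166, Princeton University Press, 2007.

\bibitem{KN} M. Kummer and T. Netzer, The generalized Lax conjecture for strictly hyperbolic polynomials, arXiv:2609.24542.

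\bibitem{Kummert} A. Kummert, Synthesis of two-dimensional lossless $m$-ports with prescribed scattering matrix, \emph{Circuits Systems Signal Process.} 8 (1989), 97--119.

\bibitem{KP} K. Kurdyka and L. Paunescu, Hyperbolic polynomials and multiparameter real-analytic perturbation theory, \emph{Duke Math. J.} 141 (2008), 123--149.

\bibitem{OAI} OpenAI, A nonspectrahedral hyperbolicity cone, preprint, 2026, \texttt{github.com/openai/math}.

\bibitem{Prestel} A. Prestel, \emph{Lectures on Formally Real Fields}, Lecture Notes in Mathematics 1093, Springer, 1984.

\bibitem{Q} D. G. Quillen, On the representation of hermitian forms as sums of squares, \emph{Invent. Math.} 5 (1968), 237--242.

\bibitem{Varolin} D. Varolin, Geometry of Hermitian algebraic functions. Quotients of squared norms, \emph{Amer. J. Math.} 130 (2008), 291--315.

\bibitem{Var} N. Th. Varopoulos, On an inequality of von Neumann and an application of the metric theory of tensor products to operators theory, \emph{J. Funct. Anal.} 16 (1974), 83--100.

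\bibitem{VW} V. Vinnikov and H. J. Woerdeman, Strictly stable Hurwitz polynomials and their determinantal representations, arXiv:2411.17526.

\bibitem{Wl} J. W{\l}odarczyk, Simple Hironaka resolution in characteristic zero, \emph{J. Amer. Math. Soc.} 18 (2005), 779--822.

\end{thebibliography}

\end{document}
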